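# Ruin with risky investments for arbitrary distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An insurer invests its reserve in a risky asset. We give a necessary and sufficient condition for ruin to be certain. When it is not certain, we determine the ruin probability up to constant factors. Returns, incomes and claims may have arbitrary laws and arbitrary dependence within a period. No moment, Cramér or regular-variation condition is used. For Lévy models the answer is the Green function of a killed log-price. As one application, the exact power law of Kabanov and Pergamenshchikov holds in the annuity model if and only if the benefits have a logarithmic moment.

## 1. Introduction

Let V (the log-price) and P (the insurance business) be independent Lévy processes, and let ν be the Lévy measure of P. The reserve and the ruin probability are

$$X_t=e^{V_t}(u+Q_t),\qquad Q_t=\int_{(0,t]}e^{-V_{s-}}dP_s,\qquad \Psi(u)=\mathbf P(X_t\le0\text{ for some }t).\tag{1}$$

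Following [FKP], Kabanov and Pergamenshchikov [KP16] studied the annuity model. There $V_t=\kappa t+\sigma W_t$, and P is compound Poisson with positive jumps and negative drift. Put $\beta=2\kappa/\sigma^2$. They proved that $\Psi(u)\sim Cu^{-\beta}$ if β>0 and the jumps are exponential. They also proved that Ψ≡1 if β≤0 and the jumps have a moment of some positive order.

These results address the two basic questions of the subject: *when is ruin certain, and otherwise how fast does Ψ decay?* The best previous answers known to me are the following.

* **Power decay.** Suppose $\mathbf Ee^{-\beta V_1}=1$ for some β>0 interior to the domain of the Laplace transform, and $\int_{|x|>1}|x|^\beta\nu(dx)<\infty$. Then Ψ has order $u^{-\beta}$. The asymptotics are exact if P has no negative jumps and $V_1$ is non-arithmetic [KP20]. See [P2] for the Sparre Andersen model. In the Brownian annuity model a finite mean of the jumps also suffices [P1, AK]. For heavier jumps, even a matching lower bound is listed as open in [P3, §5].
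* **Heavy tails.** Asymptotics are known for regularly varying claims [GG, DK, P3], and for perpetuities under subexponential assumptions on the logarithms of the coefficients [D].
* **Certain ruin.** Sufficient conditions are known under moment assumptions [Pa, B, KP16, KP20]. The related question of recurrence of $X_n=A_nX_{n-1}+B_n$ has been answered under conditions on the moments, tails or fluctuations of the coefficients [BBE, ABI, Z, AI].

This paper answers both questions without such assumptions.

Throughout, c and C are positive finite constants that depend only on the model, and $f\asymp g$ means $cg\le f\le Cg$.

## 2. Results

### The general theorem

Let $(A_n,B_n,D_n)$ be i.i.d. copies of a real triple with

$$A>0,\qquad D\ge0,\qquad B\ge -AD.$$

Here A is the gross return in one period, B is the accumulated net income, and D is the largest discounted loss within the period. Put

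$$X_0=u,\qquad X_n=A_nX_{n-1}+B_n,\qquad \Psi(u)=\mathbf P_u(X_n\le D_{n+1}\text{ for some }n\ge0).\tag{2}$$

Models that split into i.i.d. cycles have this form. Examples are (1), dependent Lévy models, Sparre Andersen models, and models with regenerative regime switching or volatility.

We assume only that the investment can lose money and that ruin is possible:

$$\mathbf P(A<1)>0,\qquad \Psi(u)>0\text{ for all }u.\tag{H}$$

Fix K≥1 with $\mathbf P(A<1,B\le K)>0$. Define the *max chain*, which ignores claims and keeps only the largest capitalized income:

$$M_0=u\ge K,\qquad M_n=\max(A_nM_{n-1},\,B_n,\,K).$$

Let

$$N=\#\{n\ge0:M_n\le D_{n+1}\vee K\},\qquad J(u)=\mathbf E_uN=\sum_{n\ge0}\mathbf P_u(M_n\le D_{n+1}\vee K).$$

**Theorem 1.** Assume (H).

* (a) Ψ≡1 if and only if J(K)=∞.
* (b) If J(K)<∞, then J(u)→0 as u→∞, and $\Psi(u)\asymp J(u)$ for u≥K.
* (c) In all cases, $\Psi(u)\asymp\mathbf P_u(N\ge1)$ for u≥K.

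So, once the investment is risky, the accumulation of claims and of incomes changes the ruin probability only by a bounded factor. This is false in the classical case A≡1, where the safety loading decides whether ruin is certain.

Part (a) is an affine analogue of Erickson's test for random walks [E]. Comparing affine and max recursions is a familiar idea in particular regimes [G, DK, Z]. What is new is that the comparison always holds.

### Lévy models

In model (1), put $q(w)=\nu((e^w,\infty))$ for w≥0. Let m be the unit mass at 1 plus the image of $\nu|_{(-\infty,-e)}$ under $x\mapsto\log|x|$. Thus q describes large incomes and m describes large claims. With $Y_t=z-V_t$ and $\zeta=\inf\{t:Y_t<0\}$, define

$$G(z,y)=\mathbf E\int_0^\zeta e^{-\int_0^tq(Y_s)ds}\,1_{\{Y_t\ge y\}}\,dt,\qquad I(y)=\int G(z,y)\,m(dz).$$

In Theorem 2 and Corollaries 3–5 we assume that neither V nor P is nondecreasing.

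**Theorem 2.** Ruin is certain for every initial capital if and only if I(0)=∞. Otherwise $\Psi(e^y)\asymp I(y)$ for y≥0.

The first corollary covers light, heavy and irregular tails of both losses and claims in one formula. Let $H(s)=\mathbf P(\inf_tV_t<-s)$ for real s.

**Corollary 3.** If $0<\mathbf EV_1<\infty$ and $\int_{x>1}\log x\,\nu(dx)<\infty$, then

$$\Psi(e^y)\asymp\min\Big\{1,\ H(y)+\int_1^\infty H(y-w)\,\nu((-\infty,-e^w))\,dw\Big\}.$$

**Corollary 4.** Suppose $\mathbf Ee^{-\beta V_1}=1$ and $\mathbf E|V_1|e^{-\beta V_1}<\infty$ for some β>0. Suppose also that V does not stay in a lattice $h\mathbb Z$. Consider the conditions

$$(\mathrm C_-)\quad \int_{x<-1}|x|^\beta\nu(dx)<\infty,\qquad\qquad(\mathrm C_+)\quad \int_{x>1}\log x\,\nu(dx)<\infty.$$

If both hold, then $u^\beta\Psi(u)$ converges to a limit in (0,∞). If only $(\mathrm C_-)$ holds, it tends to 0. If only $(\mathrm C_+)$ holds, it tends to ∞.

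In the annuity model $(\mathrm C_-)$ is vacuous, so the power law holds exactly when the benefits have a logarithmic moment. This settles the question in [P3, §5].

**Corollary 5.** Let $V_t=\kappa t+\sigma W_t$ with σ>0, and put $\beta=2\kappa/\sigma^2\in\mathbb R$. Consider the equation

$$\tfrac12\sigma^2f''-\kappa f'=qf\quad\text{on }[0,\infty).$$

Let ψ be the solution with ψ(0)=0 and ψ′(0)=1. Let φ be the smallest positive solution with φ(0)=1. Then

$$\Psi(e^y)\asymp\min\Big\{1,\ \int_y^\infty e^{-\beta w}\int\psi(z\wedge w)\,\varphi(z\vee w)\,m(dz)\,dw\Big\},$$

and Ψ≡1 exactly when the integral diverges. If P has no negative jumps, the integral may be replaced by $\int_y^\infty e^{-\beta w}\varphi(w)\,dw$.

For example, the model of [KP16] behaves as follows, where γ>0.

| Drift | q(w) for large w | Ruin is certain | Order of Ψ(u) otherwise |
|---|---|---|---|
| κ>0 | γ/w | never | $u^{-\beta}(\log u)^{-\gamma/\kappa}$ |
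| κ=0 | γ/w² | iff γ≤σ² | $(\log u)^{1-r}$, where r>0 and $r(r+1)=2\gamma/\sigma^2$ |
| κ<0 | γ/w | iff γ≤−κ | $(\log u)^{1+\gamma/\kappa}$ |

### Perpetuities and recurrence

**Corollary 6.**

(a) Let $(\rho_k,D_k)$ be i.i.d., with ρ>0, D≥0, $\mathbf P(\rho>1)>0$ and $\mathbf P(D>0)>0$. Then for u≥1,

$$\mathbf P\Big(\sum_{k\ge1}\rho_1\cdots\rho_{k-1}D_k>u\Big)\asymp\mathbf P\Big(\sup_{k\ge1}\rho_1\cdots\rho_{k-1}D_k>u\Big).$$

(b) In the recursion (2), let B≥0, u>0 and $\mathbf P(A<1)>0$. If $\sum_n\mathbf P_K(M_n=K)<\infty$, then $X_n\to\infty$ a.s. Otherwise $\liminf X_n<\infty$ a.s.

Apart from Corollary 4, our estimates give the order of Ψ and not a limiting constant. They do not replace the exact constants known for regularly varying claims.

## 3. The max chain and the upper bound

Write $\hat B=B\vee K$, $\hat D=D\vee K$ and

$$U(u,x)=\sum_{n\ge0}\mathbf P_u(M_n\le x),\qquad\text{so that}\qquad J(u)=\mathbf E\,U(u,\hat D).$$

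Choose 0<a<b with $\mathbf P(e^{-b}\le A\le e^{-a},B\le K)>0$. Call step n *good* if $(A_n,B_n)$ satisfies these inequalities and an independent fair coin shows heads. Let $p\in(0,1)$ be the probability that a step is good.

**Lemma 7.** For u,x≥K and t≥1,

$$U(u,tx)\le Ct^C\,U(u,x),\qquad J(u)\le Ct^CJ(tu),\tag{3}$$

$$U(K,tx)\le Ct^{1/4}\,U(K,x).\tag{4}$$

*Proof.* If $M_n\le e^ax$ and step n+1 is good, then $M_{n+1}\le x$. Hence $pU(u,e^ax)\le U(u,x)$, and iteration gives the first bound in (3). The second follows because $U(u,x)\le U(tu,tx)$.

For (4), choose $\theta\in\{1/8,1/4\}$ with $\rho:=\mathbf EA^{-\theta}\ne1$, allowing ρ=∞. This is possible by the strict Jensen inequality. Put

$$f(v)=\min(1,(x/v)^\theta),\qquad F_n=\sum_{k=0}^n\mathbf E_Kf(M_k).$$

Since $U(K,tx)\le t^\theta\sup_nF_n$, it suffices to show $F_n\le CU(K,x)$. Note that $U(K,x)\ge1$.

If ρ<1, then $\mathbf E_vf(M_1)\le\rho f(v)+1_{\{v\le x\}}$. Thus $F_n\le1+\rho F_n+U(K,x)$, as required.

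If ρ>1, choose ℓ≥1 with $\rho':=\mathbf E[A^{-\theta};A\ge1/\ell,\,B\le\ell]>1$. For $v>\ell^2x$, on this event $M_1=Av\ge x$. Hence $\mathbf E_vf(M_1)\ge\rho'f(v)$ for such v, and

$$F_n+1\ge\rho'\big(F_n-U(K,\ell^2x)\big).$$

Now apply (3). ∎

For j≥0 let $N_j=\#\{n\ge0:M_n\le e^j\hat D_{n+1}\}$, so $N_0=N$. Each count $\mathcal N=N_j$ is nonincreasing in the starting point, and the chain stays in [K,∞). The strong Markov property therefore gives

$$\mathbf P_u(\mathcal N\ge k+l)\le\mathbf P_u(\mathcal N\ge k)\,\mathbf P_K(\mathcal N\ge l).\tag{5}$$

Consequently

$$\mathbf E_u\mathcal N\le(1+\mathbf E_K\mathcal N)\,\mathbf P_u(\mathcal N\ge1),\qquad \mathbf P_K(\mathcal N<\infty)>0\ \Rightarrow\ \mathbf E_K\mathcal N<\infty.\tag{6}$$

**Proposition 8.** If J(K)<∞, then Ψ(u)≤CJ(u) for u≥K.

*Proof.* Let $s_n=\sum_{k=1}^n\hat D_k/M_{k-1}$. We first show that ruin cannot occur if $s_\infty<1$.

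In that case $M_n>K$ for all n. We prove by induction that $X_n\ge(1-s_n)M_n$. If this holds at n−1, then $X_{n-1}>\hat D_n$, so there is no ruin in period n. If $M_n=B_n$, then $X_n\ge M_n$. Otherwise $M_n=A_nM_{n-1}$, and

$$X_n\ge A_n(X_{n-1}-D_n)\ge(1-s_n)M_n.$$

This completes the induction.

If $N_j<e^{j/2}/10$ for every j≥0, then $N_0=0$ and $s_\infty\le\sum_{j\ge1}e^{1-j}N_j<1$. Hence

$$\Psi(u)\le\sum_{j\ge0}\mathbf P_u(N_j\ge e^{j/2}/10).$$

By (3), $\mathbf P_u(N_j\ge1)\le Ce^{Cj}J(u)$. By (4) and Markov's inequality, $\mathbf P_K(N_j\ge l_j)\le1/2$ for some positive integer $l_j\le Ce^{j/4}$. Iterating (5) gives

$$\mathbf P_u(N_j\ge e^{j/2}/10)\le Ce^{Cj}\exp(-ce^{j/4})\,J(u).$$

The right side is summable in j. ∎

## 4. A random walk above an arbitrary barrier

For the lower bound we must show that incomes do not pile up, even conditionally on a very rare event. The following lemma is the main tool.

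A *stack* is a finite list of i.i.d. items with a fixed law on [a,b]. Its length h is independent of the items, and $\mathbf P(h=k)=(1-p)p^k$ for k≥0. Take n independent stacks with lengths $h_1,\dots,h_n$. Let $S_i$ be the sum of all items in the first i stacks.

**Lemma 9.** Let $\lambda_1,\dots,\lambda_n$ be any real numbers. Put $Z_i=S_i-\lambda_i$ and $\mathcal E=\{Z_1,\dots,Z_n\ge0\}$. Then

$$\sum_{i=1}^n\mathbf E[e^{-Z_i};\mathcal E]\le C\,\mathbf P(\mathcal E),$$

where C depends only on a, b and p.

*Proof.* **Step 1: visits to a fixed strip.** We claim that for x≥0,

$$\sum_i\mathbf P(\mathcal E,\,Z_i\le x)\le C_x\mathbf P(\mathcal E).\tag{7}$$

Take an integer r with ra>x. With probability $p^r$, stack i+1 has at least r items. Given this, deleting its first r items leaves a stack with the original law. So, conditionally on the first i stacks,

$$\mathbf P(Z_j>x\ \text{for all }j>i)\ge p^r\,\mathbf P(Z_j\ge0\ \text{for all }j>i).$$

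This is trivial for i=n. The events $\mathcal E\cap\{Z_i\le x,\ Z_j>x\text{ for all }j>i\}$ are disjoint. This proves (7) with $C_x=p^{-r}$.

The constant $C_x$ may grow much faster than $e^x$, so (7) alone does not prove the lemma. We use it only for two fixed values of x.

**Step 2: switches.** Fix $t\in\{1,\dots,n\}$ and put $d=d(t)=\min(t,n-t)$. For 1≤l≤d, define a map $\pi_l$ acting on the *left* stack t+1−l and the *right* stack t+l:

* If the left stack has odd length, move its last item to the end of the right stack.
* If the left stack has even length and the right stack is nonempty, move the last item of the right stack to the end of the left stack.
* Otherwise do nothing.

The map $\pi_l$ is an involution. It preserves probability, because the weight $(1-p)^2p^{h+h'}$ of two lengths h, h′ depends only on their sum and the items are i.i.d. Different maps $\pi_l$ act on disjoint pairs of stacks.

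Put $\Delta_l=Z_t\circ\pi_l-Z_t$. The map $\pi_l$ adds $\Delta_l$ to each $Z_i$ with |i−t|<l and leaves the other $Z_i$ unchanged. Moreover $|\Delta_l|\in\{0\}\cup[a,b]$, and $|\Delta_l|$ is invariant under all the switches. Hence the event

$$\Gamma_t=\big\{\#\{j\le l:\Delta_j\ne0\}\ge pl/2\ \text{ for all }l\le d\big\}$$

is invariant too. We claim that

$$\mathbf E[e^{-Z_t};\mathcal E]\le C\,\mathbf E[e^{-Z_t};\mathcal E\cap\Gamma_t].\tag{8}$$

Indeed, $h_{t+j}\ge1$ implies $\Delta_j\ne0$. So $\Gamma_t$ contains

$$\Gamma_t'=\Big\{\sum_{j\le l}\big(1_{\{h_{t+j}\ge1\}}-p/2\big)\ge0\ \text{ for all }l\le d\Big\}.$$

The walk in this event has positive drift, so $\mathbf P(\Gamma'_t)\ge c$ with c depending only on p.

Realize each stack as the first $h_i$ terms of an infinite sequence of items. Condition on all these sequences and on $h_1,\dots,h_t$. This fixes $Z_t$. Both $\mathcal E$ and $\Gamma_t'$ are then increasing events in the independent variables $h_{t+1},\dots,h_n$. By Harris's inequality they are positively correlated, which proves (8).

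**Step 3: a Fourier estimate.** For 0<θ≤1/b define

$$f_0=1_{\Gamma_t}e^{\mathrm i\theta Z_t},\qquad f_l=\frac{f_{l-1}+f_{l-1}\circ\pi_l}2=f_0\prod_{j\le l}\frac{1+e^{\mathrm i\theta\Delta_j}}2.$$

Each factor with $\Delta_j\ne0$ has modulus at most $e^{-a^2\theta^2/8}$. By the definition of $\Gamma_t$, it follows that $|f_l|\le e^{-c\theta^2l}$.

Since $\pi_l$ is a measure-preserving involution,

$$\mathbf E[(f_{l-1}-f_l)1_{\mathcal E}]=\tfrac12\mathbf E\big[f_{l-1}(1_{\mathcal E}-1_{\mathcal E}\circ\pi_l)\big].$$

If $\pi_l$ takes a configuration out of $\mathcal E$, then $Z_i\le b$ for some i with |i−t|<l. The probability of being taken into $\mathcal E$ equals that of being taken out. Telescoping in l therefore gives

$$\big|\mathbf E[e^{\mathrm i\theta Z_t};\mathcal E\cap\Gamma_t]\big|\le e^{-c\theta^2d(t)}\mathbf P(\mathcal E)+\sum_{l\ge1}e^{-c\theta^2(l-1)}\sum_{|i-t|<l}\mathbf P(\mathcal E,\,Z_i\le b).$$

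Sum over t. For given i and l, fewer than 2l values of t satisfy |i−t|<l. By (7),

$$\sum_t\big|\mathbf E[e^{\mathrm i\theta Z_t};\mathcal E\cap\Gamma_t]\big|\le C\theta^{-4}\,\mathbf P(\mathcal E).\tag{9}$$

**Step 4: a test function.** Let η be smooth on [0,1/b], equal to 1 near 0 and equal to 0 near 1/b. Set

$$\chi(x)=-\int_0^{1/b}\theta^5\eta(\theta)\cos(\theta x)\,d\theta.$$

By (9), $\sum_t|\mathbf E[\chi(Z_t);\mathcal E\cap\Gamma_t]|\le C\mathbf P(\mathcal E)$.

The function χ is bounded. Repeated integration by parts gives $\chi(x)=120x^{-6}+O(x^{-7})$ as x→∞. So there is an $x_0$ such that

$$e^{-x}\le\chi(x)+C1_{\{x\le x_0\}}\qquad\text{for all }x\ge0.$$

Apply this to $Z_t$ on $\mathcal E\cap\Gamma_t$ and sum over t. Together with (7) at $x=x_0$ and (8), this proves the lemma. ∎

## 5. Proof of Theorem 1

Define $\bar X_0=u$ and $\bar X_n=A_n\bar X_{n-1}+\hat B_n$. Then $\bar X_n\ge X_n$ and $\bar X_n\ge M_n$. Put $\bar U(u,x)=\sum_{n\ge0}\mathbf P_u(\bar X_n\le x)$.

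**Proposition 10.** There is a constant $C_0$ such that $\bar U(u,C_0x)\ge\frac12U(u,x)$ for all u,x≥K.

*Proof.* Let $\Pi_k=A_1\cdots A_k$. Let $M_n^*$ and $X_n^*$ be the maximum and the sum of the terms

$$\hat B_1,\quad \Pi_1\hat B_2,\quad\dots,\quad \Pi_{n-1}\hat B_n,\quad \Pi_nu.$$

Reversing the first n steps shows that $(M_n^*,X_n^*)$ has the law of $(M_n,\bar X_n)$.

Let $n_1<n_2<\cdots$ be the steps that are not good, and put $n_0=0$. Step n+1 is independent of the earlier steps, so

$$(1-p)U(u,x)=\sum_{r\ge1}\mathbf P(M^*_{n_r-1}\le x),\qquad(1-p)\bar U(u,x)=\sum_{r\ge1}\mathbf P(X^*_{n_r-1}\le x).\tag{10}$$

Fix r, and write $M^*$ and $X^*$ for the values at time $n_r-1$. Put

$$w_0=K,\qquad w_i=\Pi_{n_i-1}\max(\hat B_{n_i},KA_{n_i})\quad(1\le i<r),\qquad w_r=\Pi_{n_r-1}u.$$

The terms coming from good steps between $n_i$ and $n_{i+1}$ start at $K\Pi_{n_i}\le w_i$. Each is at most $e^{-a}$ times the previous one. Also, the term following step $n_i$ is always at least $K\Pi_{n_i}$. Therefore

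$$M^*=\max_{0\le i\le r}w_i,\qquad X^*\le C\sum_{i=0}^rw_i.$$

Condition on the values $(A_{n_i},B_{n_i})_{i\ge1}$, but not on the times $n_i$. The lists $(-\log A_k)_{n_{i-1}<k<n_i}$ are independent stacks, independent of these values. For 1≤i≤r, the variable $Z_i=\log(x/w_i)$ has the form $S_i-\lambda_i$, where $\lambda_i$ is fixed by the conditioning. Since x≥K, the event $\{M^*\le x\}$ is exactly $\mathcal E$. Lemma 9 gives

$$\mathbf E[X^*;M^*\le x]\le Cx\,\mathbf P(M^*\le x).$$

By Markov's inequality, $\mathbf P(X^*\le2Cx)\ge\frac12\mathbf P(M^*\le x)$. Sum over r and use (10). ∎

Put $K_1=2K/(1-e^{-a})$ and

$$\bar N=\#\{n\ge0:\bar X_n\le D_{n+1}\vee K_1\}.$$

Relations (5) and (6) hold for $\bar N$ by the same argument as before.

Choose r with $C_0e^{-ar}\le1/2$. If $\bar X_n\le C_0x$ and the next r steps are good, then $\bar X_{n+r}\le(x+K_1)/2\le x\vee K_1$. So Proposition 10 gives $\bar U(u,x\vee K_1)\ge cU(u,x)$. The reverse bound follows from $\bar X_n\ge M_n$ and (3). Integrating over $x=\hat D$, we obtain

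$$\mathbf E_u\bar N\asymp J(u).\tag{11}$$

**Proof of (b).** The upper bound is Proposition 8. Dominated convergence gives J(u)→0, since $M_n\ge u\Pi_n$.

If $\bar N\ge1$, then either ruin occurs or $X_n\le K_1$ for some n. After the first such n, ruin has conditional probability at least $\Psi(K_1)>0$. Hence $\mathbf P_u(\bar N\ge1)\le C\Psi(u)$. By (6) and (11), J(u)≤CΨ(u).

**Proof of (a).** If J(K)<∞, then Ψ(u)→0 by (b).

Conversely, suppose Ψ(v)<1 for some v. We may take v≥K. By Lévy's zero–one law, $\Psi(X_n)\to0$ a.s. on the survival event. Since Ψ is positive and nonincreasing, $X_n\to\infty$ on that event. Thus $\mathbf P_v(\bar N<\infty,\ \bar X_n\to\infty)>0$.

Started from K, the chain $\bar X$ exceeds v with positive probability. If $\mathbf P(A\ge1)>0$, this holds because each step with A≥1 increases $\bar X$ by at least K. If A<1 a.s., it holds because the chains started from K and from v differ by at most v.

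By monotonicity, $\mathbf P_K(\bar N<\infty)>0$. Now (6) and (11) give J(K)<∞.

**Proof of (c).** If J(K)<∞, use (b) and (6). It remains to show that $\mathbf P_v(N=0)>0$ for some v implies J(K)<∞.

In that case either $\mathbf P(A>1)>0$ or B is unbounded above. Otherwise M would be bounded, and a long run of good steps would bring it to K. So M, started from K, exceeds v with positive probability. Hence $\mathbf P_K(N<\infty)>0$, and (6) applies. ∎

## 6. Proof of Theorem 2

**Ruin is possible.** Given V, the variable $Q_t$ is infinitely divisible. We use the description of supports in [S, §24]. If P has negative jumps or infinite variation, the support is unbounded below. Otherwise P has a drift $-c_0<0$, and the infimum of the support is $-c_0\int_0^te^{-V_s}ds$.

Since V is not nondecreasing, $\mathbf P(V_{t}\le0,\ \int_0^{t}e^{-V_s}ds\ge\varepsilon)>0$ for some t,ε>0. Repeating this event makes the integral arbitrarily large. So Ψ>0 in both cases.

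**Choice of periods.** Let $Q^0$ be defined like Q, with the jumps of P of modulus greater than 1 removed. Let ω be an independent uniform variable on (0,1), and put

$$T=\omega\wedge\inf\{t:|V_t|>1\ \text{ or }\ |Q^0_t|>1\ \text{ or }\ |\Delta P_t|>1\}.$$

Restarting this construction gives times $T_0=0<T_1<\cdots$ and i.i.d. periods, with

$$A=e^{V_T},\qquad B=AQ_T,\qquad D=\sup_{t\le T}(-Q_t).$$

Let $\Psi_d$ be the ruin probability of the resulting model (2). Then $\Psi_d(2u)\le\Psi(u)\le\Psi_d(u)$. Also $\mathbf P(A<1)>0$, since otherwise V would always stay at or above −1. So (H) holds.

Let $\Delta=\Delta P_T1_{\{|\Delta P_T|>1\}}$. By the compensation formula, its law on {|x|>1} is $\mathbf ET\cdot\nu$. The processes V and P have no common jumps, and $|Q^0_t|\le1+e$ for t≤T. Therefore

$$|B-\Delta|\le4A,\qquad|D-\Delta^-/A|\le4,\qquad e^{-1}\le A\le e\ \text{ if }\Delta\ne0.\tag{12}$$

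**The max process in continuous time.** With $\log^+x=\log(x\vee1)$, put

$$L_t=\max\Big\{y+V_t,\ \sup_{0\le s\le t}\big(V_t-V_s+\log^+\Delta P_s\big)\Big\}.$$

The event $\{L_t\le z\}$ requires $y+V_t\le z$ and $V_t-V_s\le z$ for all s≤t. Given such a path of V, its probability is $\exp(-\int_0^tq(z-V_t+V_s)\,ds)$. Reversing V in time gives

$$G(z,y)=\int_0^\infty\mathbf P(L_t\le z)\,dt.\tag{13}$$

For some $t_0$, the event $\{V_{t_0}\le-1,\ V_{t_0}-\inf_{s\le t_0}V_s\le1\}$ has positive probability. Indeed, by right continuity these inequalities hold on an interval following the first passage of V below −2. Intersect this event with the absence of jumps of P greater than 1 up to time $t_0$. For z≥1, the resulting event takes L from any level at most z+1 to a level at most z. Hence

$$G(z+1,y)\le CG(z,y),\qquad z\ge1.\tag{14}$$

**Comparison.** Let $u=e^y\ge K$. Over one period, both $e^L$ and M undergo maps of the form $x\mapsto\max(Ax,B')$. The respective values of B′ are

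$$\max\Big(\Delta,\ \sup_{s\le T}e^{V_T-V_s}\Big)\qquad\text{and}\qquad\max(B,K,KA).$$

By (12) and the definition of T, both are within constant factors of max(Δ,1,A). Such factors do not accumulate in a max recursion. Within a period L moves by at most 2. Thus $|L_t-\log M_n|\le C$ for $T_n\le t<T_{n+1}$.

The length $T_{n+1}-T_n$ is independent of $M_n$. So (13) yields

$$\mathbf ET\cdot U(u,e^{z-C})\le G(z,y)\le\mathbf ET\cdot U(u,e^{z+C}).$$

By (12), $\hat D\asymp e\vee\Delta^-$. Using (3) and (14), we get

$$J(u)\asymp\mathbf E\,G\big(\log(e\vee\Delta^-),y\big)\asymp I(y).$$

Finally, $G(z,0)\le G(z+\log K,\log K)$, so $I(0)\asymp I(\log K)$ by (14). Theorem 2 now follows from Theorem 1 and the relation $J(2u)\asymp J(u)$. ∎

## 7. Proofs of the corollaries

Let $G^0\ge G$ be the function G with q replaced by 0. Formulas (13) and (14) hold for $G^0$, with the jump terms omitted from L. Note that $(\mathrm C_+)$ is equivalent to $\sum_{j\ge0}q(j)<\infty$.

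**Lemma 11.** Suppose $V_t\to\infty$ a.s. Uniformly in z≥1 and y≥0:

* (i) $cH(y-z)\le G^0(z,y)\le C\int_0^zH(y-w)\,dw$.
* (ii) If $\mathbf E|V_1|<\infty$, then $G^0(z,y)\asymp\int_0^zH(y-w)\,dw$.
* (iii) Under $(\mathrm C_+)$, $G\asymp G^0$.

*Proof.* Here L denotes the process without jump terms. For w>0 we have $\mathbf P(\inf_tL_t<w)=H(y-w)$. By the strong Markov property, $H(s+1)\ge H(1)H(s)$, and H(1)>0.

(i) Choose $t_1$ with $\mathbf P(V_t>1\text{ for all }t\ge t_1)\ge1/2$. After any entrance of L into [j,j+1), with probability at least 1/2 it has left for good $t_1$ time units later. Its expected time there is thus at most $2t_1H(y-j-1)$. Summing over integers 0≤j≤z gives the upper bound.

Next choose δ>0 with $\mathbf P(\sup_{s\le\delta}|V_s|\le1/2)\ge1/2$. With probability at least H(y−w)/2, the process L stays at or below w+1 during some time interval of length δ. Taking w=z and using (14) gives the lower bound.

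(ii) Since L→∞, on the event just described the set $\{t:L_t\le w+1<L_{t+\delta}\}$ meets every residue class modulo δ. It therefore has measure at least δ. Taking expectations and integrating over 0<w<z gives

$$\frac\delta2\int_0^zH(y-w)\,dw\le\mathbf E\int_0^\infty1_{\{L_t\le z+1\}}(L_{t+\delta}-L_t)^+dt\le G^0(z+1,y)\,\mathbf E\sup_{s\le\delta}V_s.$$

The last expectation is finite. Apply (14).

(iii) Put $h=G^0(\cdot,y)$, a nondecreasing function. The measure $\mathbf P\otimes dt$ on $\{t<\zeta,Y_t\ge y\}$ has mass $h(z)\in(0,\infty)$. Jensen's inequality and the Markov property give

$$G(z,y)\ge h(z)\exp\Big(-\frac1{h(z)}\,\mathbf E\int_0^\zeta q(Y_s)h(Y_s)\,ds\Big).$$

Let $p_j$ be the probability that Y enters [j,j+1] before ζ. Since V is transient, the expectation above is at most $C\sum_{j\ge0}q(j)h(j+1)p_j$.

The strong Markov property gives $p_jh(j)\le h(z)$. Also $h(j+1)\le Ch(j)$ for j≥1, and $h(1)\le h(z)$. So the exponent is at least $-C\sum_jq(j)$. ∎

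**Proof of Corollary 3.** Integrate parts (ii) and (iii) against m, use Fubini's theorem, and apply Theorem 2. ∎

**Proof of Corollary 4.** Here V→∞, and $H(s)\asymp e^{-\beta s}$ for s≥0. The upper bound is the maximal inequality for the martingale $e^{-\beta V}$. The lower bound is Cramér's estimate for the random walk $(V_n)$ [F, XII.5]. By Lemma 11,

$$G\le G^0\le Ce^{\beta(z-y)},\qquad\text{and, under }(\mathrm C_+),\quad G\ge ce^{-\beta(y-z)^+}.\tag{15}$$

Condition $(\mathrm C_-)$ means $\int e^{\beta z}m(dz)<\infty$. So Theorem 2 gives $u^\beta\Psi(u)\to\infty$ if only $(\mathrm C_+)$ holds, and $\Psi(u)\asymp u^{-\beta}$ if both hold.

*Suppose only $(\mathrm C_-)$ holds.* Let τ be the first time that Y≥y, where y≥1. Let $\tilde{\mathbf P}$ have density process $e^{-\beta V_t}$. By (15) and the strong Markov property,

$$e^{\beta(y-z)}G(z,y)\le C\,\tilde{\mathbf E}\Big[e^{-\int_0^\tau q(Y_s)ds};\ \tau<\zeta\Big].$$

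Under $\tilde{\mathbf P}$ the process Y has finite mean, so it grows at most linearly. The function q is nonincreasing and not integrable, and τ→∞ as y→∞. So the right side tends to 0. Dominated convergence gives $e^{\beta y}I(y)\to0$.

*Suppose both conditions hold.* It remains to show that the limit exists. We use Goldie's implicit renewal theorem [G, Theorem 2.3 and Corollary 2.4] in the following form. Suppose that:

* $\mathbf EA^{-\beta}=1$, $\mathbf EA^{-\beta}\log^+(1/A)<\infty$, and log A is non-arithmetic;
* R≥0 is independent of A, and R′ has the same law as R;
* $\mathbf E|R'^\beta-(R/A)^\beta|<\infty$.

Then $u^\beta\mathbf P(R>u)$ converges.

Use the periods of Section 6. The two moment conditions on A follow by optional stopping at T≤1. If $V_T\in h\mathbb Z$ a.s., then the independent uniform clock and right continuity force $V_s\in h\mathbb Z$ for all s≤T, and hence for all s. So log A is non-arithmetic.

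Let R have the law of $\sup_t(-Q_t)$ and be independent of (A,B,D). Then $\mathbf P(R>u)\le\Psi(u)\le\mathbf P(R\ge u)$, and $R'=\max(D,(R-B)/A)$ has the law of R. Since $B^-\le AD$,

$$|R'^\beta-(R/A)^\beta|\le CD^\beta+CA^{-\beta}R^\beta\min(1,|B|/R).$$

We already know that $\mathbf P(R>u)\le Cu^{-\beta}$. A dyadic decomposition therefore gives

$$\mathbf E[R^\beta\min(1,x/R)]\le C(1+\log^+x),\qquad x\ge0.$$

By (12) and $(\mathrm C_\pm)$, both $\mathbf ED^\beta$ and $\mathbf EA^{-\beta}\log^+|B|$ are finite. So Goldie's theorem applies. The limit is positive and finite because $\Psi(u)\asymp u^{-\beta}$. ∎

**Proof of Corollary 5.** The killed process Y has generator $\frac12\sigma^2f''-\kappa f'-qf$ and is absorbed at 0. Its speed density is proportional to $e^{-\beta w}$. By the Green function formula for one-dimensional diffusions [BS, II.1], its occupation density is a constant multiple of $\psi(z\wedge w)\varphi(z\vee w)e^{-\beta w}$. Apply Theorem 2. Without negative jumps, m is the unit mass at 1.

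For the table, take first κ=0 and $q=\gamma/w^2$. The solutions for large w are spanned by $w^{-r}$ and $w^{r+1}$. If κ≠0 and $q=\gamma/w$, the equation is confluent hypergeometric, with solutions asymptotic to $w^{-\gamma/\kappa}$ and $e^{\beta w}w^{\gamma/\kappa}$. In each case φ is a multiple of the smaller solution at infinity. ∎

**Proof of Corollary 6.** (a) Take A=1/ρ, B=−AD and K=1. Let g(u) be the tail of the supremum. Prepending steps with ρ>1 shows that g>0 and $g(2u)\ge cg(u)$. The tail of the sum lies between g and Ψ, so (H) holds.

The event {N≥1} says that $\rho_1\cdots\rho_{k-1}(D_k\vee1)\ge u$ for some k. By the strong Markov property, its probability is at most $g(u/2)+g(u)/g(1)\le Cg(u)$. Apply Theorem 1(c).

(b) The series equals U(K,K). If it is finite, then $M_n\to\infty$ a.s. by (3). From some time on, $M_n=\max(A_nM_{n-1},B_n)$, and then $\min(1,X_n/M_n)$ is positive and nondecreasing. So $X_n\to\infty$.

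If the series is infinite, take D=0. Relations (6) and (11) did not use the assumption Ψ>0. They show that $\bar X$, started from K, is at most $K_1$ infinitely often a.s. Since $X_n\le\max(1,u/K)\bar X_n$, the claim follows. ∎
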